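\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tZ}{\widetilde{\mathcal Z}}
\newcommand{\MF}{\mathcal M_F}
\newcommand{\Mo}{\mathcal M_0}
\newcommand{\DD}{\mathcal D}
\newcommand{\sW}{\mathsf W}
\newcommand{\sY}{\mathsf Y}
\newcommand{\sR}{\mathsf R}
\newcommand{\bF}{\overline F}
\newcommand{\bn}{\bar\nu}
\newcommand{\hh}{\mathbf h}
\newcommand{\eps}{\varepsilon}

\title{Heavy traffic limits for shortest remaining processing time queues\\ with heavy tails of finite or infinite variance}
\author{Claude}
\date{Autonomous unpublished manuscript}

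\begin{document}
\maketitle

\begin{abstract}
We consider a shortest remaining processing time (SRPT) queue in heavy traffic, with renewal arrivals and a processing time tail that is regularly varying with index $-(p+1)$. For $p>1$, Banerjee, Budhiraja and Puha (2022) proved, under several conditions on the initial states, that the rescaled measure valued state descriptor converges to a limit built from one Brownian motion. We find the heavy traffic limit for every $p>0$.

For $p>1$ we replace the conditions on the initial states by one that is necessary and sufficient. For $p=1$ the Brownian description survives, but the limiting measure has infinite mass. For $p<1$ the individual jobs remain visible: their ranked sizes converge, as an $\ell^1$ valued process, to an explicit functional of a stable L\'evy process. For all $p\le1$ the queue length concentrates around a deterministic value, and its fluctuations are asymptotically Gaussian and independent at distinct times. The centering and the variance are explicit. All of these limits also hold in steady state.
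\end{abstract}

\noindent\emph{MSC2020:} 60K25, 60F17, 60F05, 60G52, 60G57.\\
\emph{Keywords:} heavy traffic, shortest remaining processing time, regular variation, infinite variance, measure valued processes, central limit theorem, interchange of limits.

\section{Introduction}

Under the shortest remaining processing time (SRPT) policy, a single server always works on the job that is closest to completion, interrupting another job if necessary. This policy minimizes the number of jobs present at all times (Schrage \cite{Sch68}, Smith \cite{Smi78}). Its state is naturally recorded as a measure with one atom at the remaining processing time of each job. Down, Gromoll and Puha \cite{DGP} obtained the fluid limit of this measure.

The heavy traffic behavior depends on the tail $\bF$ of the processing time distribution. Gromoll, Kruk and Puha \cite{GKP} showed that the diffusion scaled queue length vanishes when the support is unbounded. Puha \cite{Puh} introduced a distribution dependent correction to the scaling, and Ji and Puha \cite{JP} proved that, for rapidly varying tails, the corrected measure collapses to a single atom. The work closest to ours is that of Banerjee, Budhiraja and Puha \cite{BBP}. They take $\bF$ regularly varying with index $-(p+1)$, $p>1$. Their limit is a spread out random measure, described by reflected Brownian motions with common noise and different drifts. Jin, Pena and Puha \cite{JPP} determined the long time behavior of that limit.

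All of these heavy traffic theorems require a finite variance. For $p\le 1$, the results that we know of concern Poisson arrivals in steady state. The classical formulas of Schrage and Miller \cite{SM} and Schassberger \cite{Sch90} then apply, and Lin, Wierman and Zwart \cite{LWZ} showed that the mean response time is of order $\log(1/(1-\rho))$ when $p<1$, where $\rho$ is the load.

In this work we treat all $p>0$, with renewal arrivals, both on finite time intervals and in steady state. There is a transition at $p=1$.
\begin{itemize}
\item For $p>1$, the measure valued process converges if and only if its initial state converges to a measure with no atom at zero (Theorem \ref{t:BM}). This removes the continuity, integrability and decay conditions of \cite[Theorem 3]{BBP}.
\item For $p=1$, the same formula describes the limit away from zero, whether or not the variance is finite, but the total mass is infinite (Theorem \ref{t:BM}).
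\item For $p<1$, no scaling of mass is needed, and the limit is an SRPT queue with infinitely many jobs driven by a stable process (Theorem \ref{t:stable}).
\item For $p\le1$, the queue length is asymptotically deterministic and satisfies a central limit theorem (Theorem \ref{t:clt}).
\end{itemize}
Theorem \ref{t:ss} gives the steady state versions. For example, when $p<1$ the stationary queue length is asymptotically normal, with centering and variance asymptotic to
\begin{equation}\label{e:headline}
\frac{1}{1-p^2}\log\frac1{1-\rho}\qquad\text{and}\qquad
\Big(1+\frac{3p^2}{(1-p^2)^2}+\frac{p^3}{(2-p)(1+p)^2}\Big)\log\frac1{1-\rho}.
\end{equation}
We do not treat the boundary case $p=0$, or processing time distributions that change with the load.

\subsection{Methodology}

Our starting point is a pathwise formula (Lemma \ref{l:var}). The work outside the $k$ largest jobs equals the smallest workload that can be achieved by deleting $k$ jobs from the input. This is a form of the optimality of SRPT, in the spirit of Smith's comparison of sums of largest jobs \cite{Smi78}. Read backwards in time, it identifies the queue length with the optimal value in Moore's problem of minimizing the number of late jobs \cite{Moo}. We use the formula analytically. It exhibits SRPT as a continuous map of the net input, which yields the stable limit. It also shows that one extra job changes the queue length by at most one, which yields the sharp condition on initial states.

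From \cite{BBP} we take the comparison with truncated queues and the integration by parts that recovers the measure from truncated workloads. An identity of the latter kind also appears in \cite{SGH}.

For the central limit theorem, we show that the jobs of different orders of magnitude are governed by nearly disjoint stretches of the past. A martingale decomposition then approximates the queue length by a sum of independent variables. The variance constant is seen to depend only on $p$, so it can be computed for Poisson arrivals, where the generating function is known \cite{Sch90}.

\subsection{Organization}
Section \ref{s:frame} describes the model and the scaling, and Section \ref{s:main} states the theorems. Section \ref{s:prelim} collects standard tools. The proofs are in Section \ref{s:proofs}.

\subsection{Notation}
We write $\Rightarrow$ for convergence in distribution, $\|\cdot\|_k$ for the $L^k$ norm, $\iota(t)=t$, and $f\asymp f'$ when $f/f'$ is bounded away from $0$ and $\infty$. The space $\MF$ consists of the finite measures on $[0,\infty)$ with the weak topology, and $\Mo$ of the Radon measures on $(0,\infty)$ with the vague topology. For a Polish space $S$, $\DD(S)$ is the space of RCLL paths $[0,\infty)\to S$ with the Skorohod $J_1$ topology. The \emph{size} of a job is its remaining processing time. Constants $C$ may change from line to line and do not depend on the index $r$ of the system.

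\section{Mathematical framework}\label{s:frame}

\subsection{The queues and their state descriptors}
We consider SRPT queues indexed by a sequence $r\to\infty$. The processing times $v_1,v_2,\dots$ are independent copies of a positive random variable $v$. We assume that $\bF(x)=\PP(v>x)$ is regularly varying with index $-(p+1)$ for some $p>0$. It need not be continuous. Put $\lambda=1/\E v$.

Arrivals to the $r$-th system form a delayed renewal process $E^r$. The delays are positive and tight. The later interarrival times are copies of a positive variable $u^r$ with mean $1/\lambda^r$ and standard deviation $\sigma_A^r\to\sigma_A\in[0,\infty)$. Finitely many jobs are present at time zero. The initial state, the arrival process and the processing times are independent. Let $\mathcal Z^r(t)$ be the measure with a unit atom at the size of each job present at time $t$, and let $Q^r(t)$ be its total mass.

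\subsection{Scaling}
For $x>0$ define
\begin{equation}\label{e:g}
\mu(x)=\E[v;v>x],\quad H(x)=\E[(v\wedge x)^2],\quad V(x)=\Var(v\wedge x)+\sigma_A^2,\quad g(x)=\frac{V(x)}{2x\mu(x)} .
\end{equation}
Work is measured in units of $r$, time in units of $n_r$, and job sizes in units of $c^r$, where
\[
n_r=\begin{cases}r^2,&\E v^2<\infty,\\ r^2/H(r),&p=1,\ \E v^2=\infty,\\ 1/\bF(r),&p<1,\end{cases}
\qquad
c^r=\begin{cases}\inf\{x:\mu(x)<r/n_r\},&p\ge1,\\ r,&p<1.\end{cases}
\]
The scaled state descriptor is
\[
\tZ^r(t)(\cdot)=\frac{c^r}{r}\,\mathcal Z^r(n_rt)(c^r\,\cdot\,).
\]
For $p>1$ this is the scaling of \cite{BBP}. The scaled net input is
\[
X^r(t)=\frac1r\Big(\sum_{i\le E^r(n_rt)}v_i-n_rt\Big).
\]

\subsection{Heavy traffic conditions}
With $\rho^r=\lambda^r\E v$, we assume throughout that
\begin{equation}\label{e:ht}
\frac{n_r}{r}(\rho^r-1)\to\kappa\in\RR .
\end{equation}
When $\E v^2<\infty$ we also assume, as in \cite{BBP}, that $(E^r(r^2\cdot)-\lambda^rr^2\iota)/r$ converges in $\DD(\RR)$ to a driftless Brownian motion with variance $\lambda^3\sigma_A^2$. This condition is unaffected by the choice of tight delays.

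Then $X^r\Rightarrow X$ (see Section \ref{s:fclt}), where $X$ is the following L\'evy process.
\begin{itemize}
\item If $p\ge1$, then $X=\sigma B+\kappa\iota$ for a standard Brownian motion $B$. Here $\sigma^2=\lambda(\Var v+\sigma_A^2)$ if $\E v^2<\infty$, and $\sigma^2=\lambda$ otherwise.
\item If $p<1$, then $X$ has no Gaussian part, L\'evy measure $\lambda(p+1)x^{-p-2}dx$ on $(0,\infty)$, and $\E X(t)=\kappa t$.
\end{itemize}
Limiting initial data are always taken independent of $X$.

\section{Main results}\label{s:main}

Let $\Gamma[f](t)=f(t)-\inf_{s\le t}(f(s)\wedge0)$ be the Skorohod map.

\subsection{The measure valued limit for $p\ge1$}
Given a random Radon measure $\xi$ on $[0,\infty)$, set
\[
X_a=X-\lambda a^{-p}\iota,\qquad W_a=\Gamma\big[\xi[0,a]+X_a\big],\qquad a>0 .
\]
The function $a\mapsto W_a(t)$ is nondecreasing and right continuous. Define a measure $\tZ(t)$ on $(0,\infty)$ by
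\[
x\,\tZ(t)(dx)=d_xW_x(t).
\]
This is the formula of \cite{BBP}. Write $\xi^r(dx)=x\,\tZ^r(0)(dx)$.

\begin{theorem}\label{t:BM}
\emph{(i)} Let $p\ge1$, and suppose $\xi^r\Rightarrow\xi$ for the vague topology on $[0,\infty)$. Then $\tZ^r\Rightarrow\tZ$ in $\DD(\Mo)$, and $\tZ$ has continuous paths. If $p=1$, then for each $t>0$ the total mass of $\tZ(t)$ is almost surely infinite.

\emph{(ii)} Let $p>1$. Then $\tZ^r$ converges in distribution in $\DD(\MF)$ if and only if
\begin{equation}\label{e:ic}
\tZ^r(0)\Rightarrow\zeta\ \text{ in }\MF\quad\text{for some $\zeta$ with $\zeta(\{0\})=0$ almost surely.}
\end{equation}
In that case the limit is $\tZ$ with $\xi(dx)=x\zeta(dx)$, its paths are continuous in $\MF$, and
\[
\frac{c^r}{r}Q^r(r^2\,\cdot)\Rightarrow\int_0^\infty x^{-2}W_x(\cdot)\,dx\quad\text{in }\DD(\RR).
\]
\end{theorem}

In contrast to \cite{BBP}, $\zeta$ may have atoms in $(0,\infty)$ or an infinite first moment, and $\zeta[0,a]$ may tend to zero arbitrarily slowly as $a\downarrow0$. Theorem \ref{t:BM} is proved in Section \ref{s:pf1}.

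\subsection{The measure valued limit for $p<1$}
Let $\hh=(h_1\ge h_2\ge\dots\ge0)$ be summable, and let $f\in\DD(\RR)$ have $f(0)=0$ and no negative jumps. For $k\ge0$ define
\begin{equation}\label{e:R}
R_k(\hh,f)(t)=\inf_{|A_0|+|A_1|\le k}\Gamma\Big[\sum_{l\notin A_0}h_l+f-\sum_{s\in A_1}\big(f(s)-f(s-)\big)\one_{[s,\infty)}\Big](t),
\end{equation}
where $A_0\subset\mathbb N$ and $A_1\subset(0,\infty)$. Let $J^r(t)\in\ell^1$ list the sizes of the jobs present at time $n_rt$, divided by $r$, in decreasing order and followed by zeros.

\begin{theorem}\label{t:stable}
Let $0<p<1$, and suppose $J^r(0)\Rightarrow\hh$ in $\ell^1$. Then $J^r\Rightarrow J$ in $\DD(\ell^1)$, where
\[
J_k=R_{k-1}(\hh,X)-R_k(\hh,X),\quad k\ge1,\qquad\text{and}\qquad \sum_kJ_k=\Gamma\Big[\sum_lh_l+X\Big].
\]
In particular, $\tZ^r\Rightarrow\sum_{k:J_k>0}\delta_{J_k}$ in $\DD(\Mo)$. For each $t>0$, almost surely $J_k(t)>0$ for all $k$.
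\end{theorem}

The hypothesis on $J^r(0)$ is clearly necessary for convergence in $\DD(\ell^1)$. Theorem \ref{t:stable} is proved in Section \ref{s:pf2}.

\subsection{The queue length for $p\le1$}
When $p\le1$ the limiting measures have infinite mass, so they do not describe the queue length. Let $g_r$ be the function $g$ of \eqref{e:g} with $\sigma_A^r$ in place of $\sigma_A$, and put
\[
m_r=\int_1^{c^r}g_r(x)\frac{dx}x,\qquad s_r^2=\gamma_p\int_1^{c^r}g(x)^2\frac{dx}x,\qquad
\gamma_p=\frac{(1-p^2)^2}{p}+3p+\frac{p^2(1-p)^2}{2-p}.
\]

\begin{theorem}\label{t:clt}
Let $0<p\le1$. If $p=1$, assume that $\sup_r\E(u^r)^{2+\eps}<\infty$ for some $\eps>0$. Suppose that the initial workloads divided by $r$ are tight. Then for all $0<t_1<\dots<t_k$,
\[
\Big(\frac{Q^r(n_rt_i)-m_r}{s_r}\Big)_{i\le k}\Rightarrow(N_1,\dots,N_k),
\]
where the $N_i$ are independent standard normal variables. Moreover $s_r/m_r\to0$, so $Q^r(n_rt)/m_r\to1$ in probability for each $t>0$.
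\end{theorem}

\begin{remark}\label{r:ex}
If $p<1$, then $g(x)\to p/(1-p^2)$. Hence $m_r\sim\frac p{1-p^2}\log r$ and $s_r^2\sim\gamma_p\frac{p^2}{(1-p^2)^2}\log r$, whatever the slowly varying part of $\bF$. If $\bF(x)=x^{-2}$ for $x\ge1$, then $m_r\sim\frac14\log^2r$ and $s_r^2\sim\frac14\log^3r$. Since the limits at distinct times are independent, the fluctuations do not converge in $\DD(\RR)$.
\end{remark}

\subsection{Steady state}
If $\kappa<0$, then for large $r$ the $r$-th system has a stationary version, fed by a stationary renewal process on $\RR$. Denote its state at a fixed time by $\tZ^r(\infty)$, $J^r(\infty)$ and $Q^r(\infty)$.

\begin{theorem}\label{t:ss}
Let $\kappa<0$, and start the limit processes from zero.

\emph{(i)} If $p>1$, then $\tZ^r(\infty)$ as $r\to\infty$ and $\tZ(t)$ as $t\to\infty$ converge in distribution in $\MF$ to the same limit. The same holds in $\Mo$ if $p=1$, and for $J^r(\infty)$ and $J(t)$ in $\ell^1$ if $p<1$.

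\emph{(ii)} If $p\le1$, then under the moment condition of Theorem \ref{t:clt}, $(Q^r(\infty)-m_r)/s_r\Rightarrow N_1$.
\end{theorem}

For $p>1$, the law found in \cite{JPP} is therefore also the limit of the stationary laws of the queues. For $p<1$ we have $\log(1/(1-\rho^r))\sim p\log r$, and Remark \ref{r:ex} gives \eqref{e:headline}. Theorems \ref{t:clt} and \ref{t:ss} are proved in Section \ref{s:pf34}.

\section{Preliminaries}\label{s:prelim}

\subsection{The Skorohod map}
The map $\Gamma$ is $2$-Lipschitz for the supremum norm on each interval $[0,T]$ and commutes with time changes. It is monotone in the initial value and in the increments of its argument \cite[Section 13.5]{Whi}.

\subsection{Regular variation}
We use the uniform convergence theorem, Karamata's theorem and Potter's bounds \cite[Section 1.5]{BGT}. The last say that if $f$ is regularly varying with index $\alpha$ and bounded away from $0$ and $\infty$ on compact subsets of $[x_*,\infty)$, then for every $\eta>0$,
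\[
C^{-1}(y/x)^{\alpha-\eta}\le f(y)/f(x)\le C(y/x)^{\alpha+\eta},\qquad x_*\le x\le y.
\]
Karamata's theorem gives $\mu(x)\sim\frac{p+1}px\bF(x)$. If $p<1$, it gives $H(x)\sim\frac2{1-p}x^2\bF(x)$. If $p\ge1$, then $H$ is slowly varying and $x^2\bF(x)=o(H(x))$.

Fix $x_*>1$ with $V(x_*)>0$. On $[x_*,\infty)$ we have $V\asymp H$, and $V\sim H$ if $\E v^2=\infty$. Put
\[
w(x)=V(x)/\mu(x)=2xg(x),\qquad \tau(x)=V(x)/\mu(x)^2 .
\]
These are the typical workload and the relaxation time of the jobs of size at most $x$. The function $\tau$ is regularly varying with index $p+(p\vee1)>1$, and $g$ with index $(p-1)^+$. We have $g\to p/(1-p^2)$ if $p<1$ and $g\to\infty$ if $p\ge1$. So both $g$ and $\tau$ are bounded below on $[x_*,\infty)$. If $p\le1$, then $g$ is slowly varying, and \cite[Proposition 1.5.9a]{BGT} gives
\begin{equation}\label{e:maxg}
\sup_{1\le x\le y}g(x)^j=o\Big(\int_1^yg(x)^j\frac{dx}x\Big),\qquad j=1,2 .
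\end{equation}

For $p\ge1$ we have $\mu(c^r)\sim r/n_r$ and $n_r\asymp r^2/H(r)$. It follows that
\begin{equation}\label{e:nobig}
n_r\mu(\eta r)/r\to0\ \text{ for all }\eta>0,\qquad\text{and hence}\qquad c^r/r\to0 .
\end{equation}
Also $H(\eta r)-H(c^r)\le2\eta r\mu(c^r)\le C\eta H(r)$, so $H(c^r)\sim H(r)$. For every $p>0$ we therefore have
\begin{equation}\label{e:top}
\mu(c^r)\asymp r/n_r,\qquad w(c^r)\asymp r,\qquad \tau(c^r)\asymp n_r,\qquad \E u^r-\E v=O(\mu(c^r)).
\end{equation}

\subsection{The net input}\label{s:fclt}
Write
\[
X^r(t)=\frac1r\sum_{i\le E^r(n_rt)}(v_i-\E v)+\frac{\E v}{r}\big(E^r(n_rt)-\lambda^rn_rt\big)+\frac{n_r}r(\rho^r-1)t .
\]
By Kolmogorov's inequality, $E^r(n_rt)-\lambda^rn_rt=O_P(\sqrt{n_r})$ uniformly on compact sets. If $\E v^2=\infty$, then $\sqrt{n_r}=o(r)$ and the middle term vanishes in the limit. The convergence $X^r\Rightarrow X$ now follows from the functional limit theorem for i.i.d.\ sums in a normal or stable domain of attraction, and a random time change \cite[Chapters 4 and 13]{Whi}.

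\section{Proofs}\label{s:proofs}

\subsection{A variational formula for SRPT}

In this subsection the input is deterministic, with finitely many jobs in each bounded time interval. For a set $A$ of jobs, let $\sW^A(t)$ be the workload at time $t$ when the jobs in $A$ are deleted from the input. In the SRPT queue with the full input, let $\sR_k(t)$ be the total size of the jobs present other than the $k$ largest.

\begin{lemma}\label{l:var}
For all $k\ge0$ and $t\ge0$, $\ \sR_k(t)=\min_{|A|\le k}\sW^A(t)$.
\end{lemma}

\begin{proof}
The two sides agree at time zero. Suppose there is no arrival in $(s,t]$. Serving the smallest job preserves the ranking, so $\sR_k(t)=(\sR_k(s)-(t-s))^+$. Each $\sW^A$ obeys the same rule, and hence so does their minimum. When a job of size $v$ arrives, $\sR_k$ becomes $\min(\sR_k+v,\sR_{k-1})$, where $\sR_{-1}=\infty$. The right side changes in the same way, according to whether the new job is left out of $A$ or put into it.
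\end{proof}

Let $\sW_x$ be the total size of the jobs of size at most $x$, and let $\mathsf N_x$ be the number of larger jobs. For $z\ge0$ let $\Phi_z=\sum\min(s/z,1)$, summed over the sizes $s$ of the jobs present. Thus $\Phi_0$ is the queue length. With $0/0=0$, Lemma \ref{l:var} gives
\begin{equation}\label{e:Phi}
\Phi_z=\int_z^\infty x^{-2}\sW_x\,dx=\min_k\big(k+\sR_k/z\big)=\min_A\big(|A|+\sW^A/z\big).
\end{equation}
In particular,
\begin{equation}\label{e:onejob}
\text{adding one job to the input increases $\Phi_z(t)$ by an amount in $[0,1]$.}
\end{equation}

The \emph{$x$-truncated queue} is the SRPT queue fed only by the jobs of initial size at most $x$. Denote its workload by $\sY_x$ and its version of $\Phi_z$ by $\Phi^x_z$. The first bound below, and the second for $z=0$, are \cite[Proposition 10]{BBP}.

\begin{lemma}\label{l:trunc}
At all times, and for all $x>0$ and $z\ge0$,
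\[
\sY_x\le\sW_x\le\sY_x+x,\qquad 0\le\Phi_z-\Phi_z^x-\sum_{s>x}\min(s/z,1)\le1 .
\]
Consequently $0\le\Phi_z-\Phi_z^x\le1+\mathsf N_x$, and $|\Phi_z-\Phi^x_z-\Phi_x|\le1+\sY_x/x$ if $z\le x$.
\end{lemma}

\begin{proof}
Call a time an \emph{$x$-crossing} if the job in service then reaches size $x$ from above. The process $\sW_x$ decreases at unit rate while positive. It jumps up at arrivals of size at most $x$ and at $x$-crossings. Hence $\sW_x\ge\sY_x$.

If $\sW_x(t)=0$, both displayed bounds are trivial. Otherwise let $s$ be the last time in $[0,t]$ with $\sW_x(s-)=0$, where $\sW_x(0-)=0$. The truncated queue is empty just before $s$, and no job larger than $x$ is served during $(s,t]$. So the jobs of size at most $x$ at time $t$ form the state of the truncated queue, with one job of size $x$ added to its input if $s$ is a crossing. The displayed bounds follow, the second by \eqref{e:onejob}. For the last assertion use $\Phi_x=\sW_x/x+\mathsf N_x$.
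\end{proof}

\subsection{Truncated random walks}

Let $(v_i,u_i)_{i\ge1}$ be independent copies of $(v,u^r)$, with independent components. Define
\[
S^x_j=\sum_{i\le j}\big(v_i\one_{[v_i\le x]}-u_i\big),\qquad Y_x=\sup_{j\ge0}S^x_j,\qquad \Theta_x=\sup\{j:S_j^x>0\},
\]
with $\sup\emptyset=0$. Let $\Lambda^x_j=S^x_j-\min_{i\le j}S^x_i$. We work below a level $y$ such that
\begin{equation}\label{e:D}
|\E u^r-\E v|\le\mu(y)/2 .
\end{equation}
By \eqref{e:top}, this holds for large $r$ if $y\le\delta c^r$ and $\delta$ is small.

\begin{lemma}\label{l:exp}
There are $\eta,C>0$ such that, if \eqref{e:D} holds and $x_*\le x\le y$, then for all $z\ge0$ and all integers $b,N\ge0$,
\begin{gather}
\PP\Big(\sup_{j\ge b}S^x_j\ge zw(x)\Big)\le e^{-\eta z-\eta b/(4\tau(x))},\label{e:exp}\\
\E\max_{j\le N}\Lambda^x_j\le Cw(x)\log\big(2+N/\tau(x)\big).\label{e:max}
\end{gather}
In particular, $\|Y_x\|_4\le Cw(x)$ and $\|\Theta_x\|_4\le C\tau(x)$.
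\end{lemma}

\begin{proof}
The increment $S^x_1$ is at most $x\le Cw(x)$. Its mean lies in $[-\frac32\mu(x),-\frac12\mu(x)]$, and its second moment is at most $CV(x)$. Let $\theta=\eta/w(x)$ with $\eta$ small. Since $e^t\le1+t+t^2$ for $t\le1$,
\[
\E e^{\theta S^x_1}\le1-\frac{\eta}{2\tau(x)}+\frac{C\eta^2}{\tau(x)}\le e^{-\eta/(4\tau(x))}.
\]
The maximal inequality for the supermartingale $e^{\theta S^x_j}$ gives \eqref{e:exp}.

Next let $P_j=\Lambda^x_{j-1}+S^x_j-S^x_{j-1}$. Then $\Lambda^x_j=P_j^+$ and $e^{\theta\Lambda^x_j}\le e^{\theta P_j}+\theta P_j^-$. Moreover $\sum_{j\le N}P_j^-=\Lambda^x_N-S^x_N$ has mean at most $\E Y_x+\frac32N\mu(x)$. Stopping when $\Lambda^x$ first reaches $zw(x)$, we obtain
\[
\PP\Big(\max_{j\le N}\Lambda^x_j\ge zw(x)\Big)\le Ce^{-\eta z}\big(1+N/\tau(x)\big).
\]
Integration gives \eqref{e:max}.
\end{proof}

\subsection{Proof of Theorem \ref{t:BM}}\label{s:pf1}

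\begin{proof}[Proof of (i)]
Let $X^r_a$ be the scaled net input of the $ac^r$-truncated queue. Consider $r^{-1}\sum_{i\le n_rt}v_i\one_{[v_i>ac^r]}$, whose mean tends to $a^{-p}t$. By \eqref{e:nobig}, the terms with $v_i>\eta r$ have total mean $o(1)$. The remaining terms have total variance at most $n_rt\eta\mu(ac^r)/r=O(\eta)$. So the sum converges in probability to $a^{-p}t$. By monotonicity in $t$ and a time change,
\begin{equation}\label{e:drift}
X^r-X^r_a\to\lambda a^{-p}\iota\quad\text{in probability, locally uniformly.}
\end{equation}

By Skorohod's representation we may assume that, almost surely, $\xi^r\to\xi$ and $X^r_a\to X_a$ locally uniformly for all rational $a>0$. Monotonicity in $a$ extends this to all $a>0$. By Lemma \ref{l:trunc}, $W^r_a(t):=\int_{[0,a]}x\,\tZ^r(t)(dx)$ is within $ac^r/r$ of $\Gamma[\xi^r[0,a]+X^r_a](t)$. So $W^r_a\to W_a$ locally uniformly whenever $\xi(\{a\})=0$. For $f\in C^1$ with compact support in $(0,\infty)$,
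\[
\int f\,d\tZ^r(t)=-\int_0^\infty\big(f(x)/x\big)'\,W^r_x(t)\,dx ,
\]
and likewise for $\tZ$. By dominated convergence these integrals converge locally uniformly in $t$ to a continuous limit. Countably many such $f$ determine the topology of $\Mo$, so the convergence follows.

Now let $p=1$ and $t>0$. As $x\downarrow0$ we have $W_x(t)\to0$. Hence, for small $x$,
\[
\tZ(t)(0,x]\ge\frac{W_x(t)}x\ge\sigma\frac{B(t)-B(t-x^2)}x+\kappa x-\lambda .
\]
The right side is unbounded above as $x\downarrow0$, by the law of the iterated logarithm.
\end{proof}

For part (ii) we need to control the small jobs. Let $Q_0^{r,y}$ be the length of the $y$-truncated queue started empty.

\begin{lemma}\label{l:small}
If $p>1$, then for all $T,\eta>0$,
\[
\lim_{\delta\to0}\limsup_{r\to\infty}\PP\Big(\frac{c^r}r\sup_{t\le n_rT}Q_0^{r,\delta c^r}(t)>\eta\Big)=0 .
\]
\end{lemma}

\begin{proof}
With probability tending to one, at most $N=\lceil2\lambda Tn_r\rceil$ jobs arrive by time $n_rT$. Let $x_k=2^kx_*$, and let $K=O(\log r)$ be the least index with $x_K\ge\delta c^r$. By \eqref{e:onejob} it suffices to treat the $x_K$-truncated queue.

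By Lemma \ref{l:trunc}, the number of jobs of size at most $x_*$ is at most one plus the number of arrivals in the current busy period of the $x_*$-truncated queue. By \eqref{e:exp} and a union bound, this is $O_P(\log r)$ uniformly in time.

For $1\le k\le K$, the number of jobs with size in $(x_{k-1},x_k]$ is at most $2\sW_{x_k}/x_k\le2+2\sY_{x_k}/x_k$. The Lindley recursion bounds the supremum of $\sY_{x_k}$ by $x_k$ plus a copy of $\max_{j\le N}\Lambda^{x_k}_j$. By \eqref{e:max}, \eqref{e:top} and Potter's bounds, the sum over $k$ of the resulting bounds has mean at most
\[
4K+C\sum_{k\le K}g(x_k)\log\Big(2+\frac N{\tau(x_k)}\Big)\le4K+Cg(c^r)\sum_{k\le K}\Big(\frac{x_k}{c^r}\Big)^{(p-1)/2}\le4K+C\frac r{c^r}\delta^{(p-1)/2}.
\]
Since $r/c^r=r^{1-1/p+o(1)}$, the logarithmic terms are negligible.
\end{proof}

\begin{proof}[Proof of (ii)]
Assume \eqref{e:ic}. Then (i) applies with $\xi(dx)=x\zeta(dx)$. Lemma \ref{l:trunc} and \eqref{e:onejob} give
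\[
\tZ^r(t)[0,\delta]\le\frac{c^r}r\big(1+Q_0^{r,\delta c^r}(n_rt)\big)+\tZ^r(0)[0,\delta].
\]
Since sizes never increase, we also have
\[
\tZ^r(t)(M,\infty)\le\tZ^r(0)(M,\infty)+\big(X^r(t)-X^r_M(t)\big)/M .
\]
By Lemma \ref{l:small}, \eqref{e:ic} and \eqref{e:drift}, the supremum over $t\le T$ of the mass outside $(\delta,M]$ tends to zero in probability, as $r\to\infty$ and then $\delta\to0$ and $M\to\infty$. By (i) and lower semicontinuity, the same is true of $\tZ$.

After multiplication by a continuous cutoff with compact support in $(0,\infty)$, part (i) gives convergence in $\DD(\MF)$ to a continuous limit. The preceding bounds allow us to remove the cutoff. Thus $\tZ^r\Rightarrow\tZ$ in $\DD(\MF)$, and $\tZ$ is continuous. Its total mass is $\int_0^\infty x^{-2}W_x(t)\,dx$, by Fubini's theorem.

Conversely, suppose $\tZ^r\Rightarrow\mathcal Z'$ in $\DD(\MF)$. Then $\tZ^r(0)\Rightarrow\zeta:=\mathcal Z'(0)$. By (i), the restriction of $\mathcal Z'$ to $(0,\infty)$ has the law of the process $\tZ$ built from $\zeta|_{(0,\infty)}$. That measure is a limit of scaled initial states, obtained by discretizing it. So the restriction is continuous in $\MF$, by the first part of the proof.

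Fix $t>0$. The scaled initial workload of the $\delta c^r$-truncated queue is at most $\delta\tZ^r(0)[0,\infty)$, while $X_\delta(t)\to-\infty$ as $\delta\to0$. So, with probability tending to one as $r\to\infty$ and then $\delta\to0$, this queue empties before time $n_rt$. From then on it agrees with the queue started empty. Lemmas \ref{l:trunc} and \ref{l:small} now give $\mathcal Z'(t)(\{0\})=0$ almost surely, for each $t>0$ that is not a fixed discontinuity. Letting $t\downarrow0$ along such times yields $\zeta=\zeta|_{(0,\infty)}$.
\end{proof}

\subsection{Proof of Theorem \ref{t:stable}}\label{s:pf2}

By Lemma \ref{l:var}, $\sum_{j>k}J^r_j=R_k(J^r(0),X^r)$. Write $\|\cdot\|_{[0,T]}$ for the supremum norm. A jump of $f-f'$ is at most twice its supremum norm, so
\begin{equation}\label{e:lip}
\|R_k(\hh,f)-R_k(\hh',f')\|_{[0,T]}\le2\|\hh-\hh'\|_{\ell^1}+2(2k+1)\|f-f'\|_{[0,T]} .
\end{equation}
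Also, $R_k$ commutes with time changes. Restricting \eqref{e:R} to $A_0\subset\{1,\dots,k\}$ and to jumps larger than $\eta$ changes $R_k$ by at most $2k\eta$, and leaves finitely many choices on $[0,T]$. So $R_k(\hh,f)$ is RCLL, and $R_k$ is continuous for the $J_1$ topology.

We claim that $\|R_k(\hh,X)\|_{[0,T]}\to0$ almost surely as $k\to\infty$. Deleting the jumps of $X$ larger than $x$ leaves
\[
X^{(x)}=M^{(x)}+\Big(\kappa-\lambda\frac{p+1}px^{-p}\Big)\iota,
\]
where $M^{(x)}$ is the compensated sum of the other jumps. For small $x$ the drift is negative. Deleting in addition the $l$ largest initial jobs, we get
\[
\lim_{k\to\infty}\|R_k(\hh,X)\|_{[0,T]}\le\sum_{j>l}h_j+2\|M^{(x)}\|_{[0,T]} .
\]
The right side tends to zero in probability as $l\to\infty$ and $x\to0$, which proves the claim.

By Skorohod's representation we may assume that $J^r(0)\to\hh$ and $X^r\circ\theta_r\to X$ locally uniformly, for time changes $\theta_r\to\iota$. By \eqref{e:lip}, each coordinate and each tail sum of $J^r\circ\theta_r$ converges locally uniformly to the corresponding quantity for $J$. The claim controls the tails. Hence $J^r\circ\theta_r\to J$ locally uniformly in $\ell^1$, and $\sum_kJ_k=R_0(\hh,X)$. The map from a sequence to its point measure is continuous from $\ell^1$ to $\Mo$.

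Finally, fix $t,x>0$. Passing to the limit in $\sW_{xr}\ge\sY_{xr}$ gives
\[
\sum_kJ_k(t)\one_{[J_k(t)\le x]}\ge\Gamma[X^{(x)}](t)\quad\text{almost surely}.
\]
The right side has the law of $\sup_{s\le t}X^{(x)}(s)$. This is almost surely positive, because $0$ is regular for both half lines for a L\'evy process of unbounded variation with one-sided jumps \cite[Chapter VII]{Ber}. So arbitrarily small positive coordinates occur. \qed

\subsection{The stationary truncated queue}\label{s:stat}

In this subsection $0<p\le1$, the moment condition of Theorem \ref{t:clt} holds, and
\begin{equation}\label{e:y}
y=y_r\to\infty,\qquad \E u^r-\E v=o(\mu(y)).
\end{equation}
We take $r$ large enough for \eqref{e:D}.

We now read the sequence $(v_i,u_i)$ backwards in time: job $i$ has size $v_i$ and arrives at time $-(u_1+\dots+u_i)$. For integers $0\le a<b$, let $\Phi_z(a,b;x)$ be the value of $\Phi_z$ at time $-(u_1+\dots+u_a)$ in the queue fed by the jobs $i\in(a,b]$ with $v_i\le x$. By \eqref{e:Phi},
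\begin{equation}\label{e:back}
\Phi_z(a,b;x)=\min_A\Big(|A|+\frac1z\max_{a\le j\le b}\sum_{a<i\le j}\big(v_i\one_{[v_i\le x,\,i\notin A]}-u_i\big)\Big).
\end{equation}
For $a=0$ and $b\ge\Theta_x$, none of the inner maxima depends on $b$. By Lemma \ref{l:var}, neither does the state of the queue. This defines the case $b=\infty$. The variable
\[
q(x):=\Phi_0(0,\infty;x)
\]
is the queue length found by an arrival in the stationary $x$-truncated queue. Taking $A=\{1,\dots,\Theta_x\}$ shows that $q(x)\le\Theta_x$.

We first compute the mean, by a variant of Kingman's second moment argument \cite{Kin}.

\begin{lemma}\label{l:mean}
$\E q(y)=\int_1^yg_r(x)\,dx/x+O(g(y))$.
\end{lemma}

\begin{proof}
Fix $x\in[x_*,y]$. In the stationary $y$-truncated queue, let $\sW$ and $\sW'$ be the values of $\sW_x$ found by two successive arrivals. Let $v$ be the size of the first of these, $u$ the time between them, and $K$ the number of $x$-crossings during that time. Put
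\[
\tilde v=v\one_{[v\le x]},\qquad P=\sW+\tilde v-u,\qquad \mu_x=\E(u-\tilde v)=\mu(x)+O(\mu(y)).
\]
If $P>0$, then $\sW'=P$ and $K=0$. If $P\le0$, then $\sW'\le x$. Taking expectations in $\sW'^2=P^2-(P^-)^2+\sW'^2\one_{[P\le0]}$ and using stationarity gives
\begin{equation}\label{e:king}
2\mu_x\E\sW=\E(\tilde v-u)^2-\E(P^-)^2+\E[\sW'^2;P\le0].
\end{equation}

Let $\ell=x^{1-\eta}$. If $\eta>0$ is small enough, then
\begin{equation}\label{e:ell}
\E[u^2+x^2+xu;\,u>\ell]\le C\ell\mu(x).
\end{equation}
Indeed, the left side is $O(x^2\ell^{-2})$ if $p<1$ and $O(x^2\ell^{-2-\eps})$ if $p=1$, while $\ell\mu(x)=x^{1-p-\eta+o(1)}$.

From $\sW'\ge P^+$ we get $\E P^-\le\mu_x$. Since $P^-\le u$, \eqref{e:ell} gives $\E(P^-)^2\le C\ell\mu(x)$.

Stationarity of $\mathsf N_x$ gives $\E K=\bF(x)-\bF(y)$. Successive crossings are at least $x$ apart, so $K\le1+u/x$. Suppose $u\le\ell$ and $P\le0$. Then either $K=0$ and $\sW'=0$, or $K=1$ and $\sW'\in[x-\ell,x]$. Hence
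\[
\big|\E[\sW'^2;P\le0]-x^2\E K\big|\le2x\ell\bF(x)+\E[x^2+xu;u>\ell]\le C\ell\mu(x).
\]
Finally, $\E(\tilde v-u)^2+x^2\bF(x)=\Var(v\wedge x)+(\sigma_A^r)^2+O(\mu(x))$. Substitution in \eqref{e:king} yields
\[
\frac{\E\sW_x}{x^2}=\frac{g_r(x)}x+O\Big(x^{-1-\eta}+\frac{g(x)\mu(y)}{x\mu(x)}+\frac{\bF(y)}{\mu(x)}\Big).
\]
By Karamata's theorem, the error integrates over $[x_*,y]$ to $O(g(y))$. In \eqref{e:Phi} with $z=0$, the range $x>y$ contributes $\E Y_y/y=O(g(y))$ to the mean. The range $x<x_*$ contributes at most $1+\E q(x_*)=O(1)$, by Lemma \ref{l:trunc}.
\end{proof}

The next lemma separates the scales. Put $b(x)=\lceil\tau(x)\rceil$.

\begin{lemma}\label{l:cut}
Let $x_*\le x\le x'\le y$, $0\le z\le x$ and $b\ge\tau(x)/2$. Each of the following has $L^2$ norm at most $Cg(x)$, where $C$ does not depend on $x,x',z,b$:
\begin{enumerate}
\item[(a)] $\Phi_z(0,\infty;x')-\Phi_z(0,\infty;x)-\Phi_x(0,\infty;x')$;
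\item[(b)] $\Phi_x(0,\infty;x')-\Phi_x(b(x),\infty;x')$;
\item[(c)] $\Phi_z(0,\infty;x)-\Phi_z(0,b;x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from Lemmas \ref{l:trunc} and \ref{l:exp}.

For (b), let $N$ count the $i\le b(x)$ with $v_i>x$. Adding these indices to an optimal set for $\Phi_x(b(x),\infty;x')$ in \eqref{e:back} shows that the difference is at most $N+Y_x/x$. In the other direction, an optimal set for $\Phi_x(0,\infty;x')$ can be chosen to contain only jobs larger than $x$, because dropping any other job from it does not increase the cost. Keeping only $j\ge b(x)$ in the maximum then shows that the difference is at least $S^x_{b(x)}/x$. Now $N$ is binomial with mean $b(x)\bF(x)\le Cg(x)$, and
\[
\|S^x_{b(x)}\|_2\le Cb(x)\mu(x)+C\sqrt{b(x)V(x)}\le Cw(x).
\]
This proves (b).

For (c), consider the levels $x_j=2^{-j}x$ that are at least $x_*$. Let $I$ be the first $j$ with $\Theta_{x_j}\le b$, and $I=\infty$ if there is none. Potter's bounds give $\tau(x)/\tau(x_j)\ge2^j/C$. So by \eqref{e:exp},
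\[
\PP(j<I<\infty)\le e^{-2^j/C},\qquad \PP(I=\infty)\le e^{-\tau(x)/C}.
\]
On $\{I<\infty\}$ we have $\Phi_z(0,\infty;x_I)=\Phi_z(0,b;x_I)$. By Lemma \ref{l:trunc}, each of the two terms in (c) exceeds this common value by an amount in $[0,1+2^IY_x/x]$. On $\{I=\infty\}$ both terms lie in $[0,\Theta_x]$. The Cauchy--Schwarz inequality and Lemma \ref{l:exp} bound the $L^2$ norm by $Cg(x)+C\tau(x)e^{-\tau(x)/C}\le Cg(x)$.
\end{proof}

Write $\Sigma=\int_1^yg(x)^2\,dx/x$.

\begin{lemma}\label{l:clt}
There is $\gamma\in[0,\infty)$, depending only on $p$, such that $\Var q(y)/\Sigma\to\gamma$ and $(q(y)-\E q(y))/\sqrt\Sigma\Rightarrow N(0,\gamma)$.
\end{lemma}

\begin{proof}
\emph{Step 1: independent blocks.} Fix a large $L$. Let $x_m=ye^{-L(M-m)}$ for $0\le m\le M$, with $M$ chosen so that $x_*\le x_0<e^Lx_*$. Put $b_m=b(x_m)$. By Potter's bounds, $b_m-b_{m-1}\ge\tau(x_m)/2$ when $L$ is large. The variables
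\[
\Xi_m=\Phi_{x_{m-1}}(b_{m-1},b_m;x_m),\qquad 1\le m\le M,
\]
are independent. Write $q=q(y)$. Part (a) of Lemma \ref{l:cut}, used at $x_m$ and at $x_{m-1}$, approximates $q$ by
\[
\Phi_0(0,\infty;x_{m-1})+\Phi_{x_{m-1}}(0,\infty;x_m)+\Phi_{x_m}(0,\infty;y).
\]
Apply (c) to the first term, (b) and then (c) to the second, and (b) to the third. This gives
\begin{equation}\label{e:three}
q=\Phi_0(0,b_{m-1};x_{m-1})+\Xi_m+\Phi_{x_m}(b_m,\infty;y)+\mathcal E_m,\qquad \|\mathcal E_m\|_2\le C\big(g(x_{m-1})+g(x_m)\big),
\end{equation}
with $C$ independent of $L$.

Let $\mathcal F_m=\sigma((v_i,u_i):i\le b_m)$. The first term in \eqref{e:three} is $\mathcal F_{m-1}$-measurable, and the third is independent of $\mathcal F_m$. Therefore
\[
\E[q|\mathcal F_m]-\E[q|\mathcal F_{m-1}]=\Xi_m-\E\Xi_m+\big(\E[\mathcal E_m|\mathcal F_m]-\E[\mathcal E_m|\mathcal F_{m-1}]\big).
\]
By (c), $\|q-\E[q|\mathcal F_M]\|_2\le Cg(y)$. By (a), (b) and $q(x_0)\le\Theta_{x_0}$, $\|\E[q|\mathcal F_0]-\E q\|_2\le C_L$. Martingale differences are orthogonal, so
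\begin{equation}\label{e:approx}
\Big\|q-\E q-\sum_{m=1}^M(\Xi_m-\E\Xi_m)\Big\|_2^2\le C\sum_{m=0}^Mg(x_m)^2+C_L .
\end{equation}
Since $g$ is slowly varying, \eqref{e:maxg} gives $\sum_mg(x_m)^2\sim\Sigma/L$.

\emph{Step 2: the law of one block.} Let $r\to\infty$ and $x=x_{m-1}\to\infty$ together, with $L$ fixed. We claim that $\Xi_m/g(x)$ converges in distribution to a limit that depends only on $p$ and $L$. The block contains $(T+o(1))\tau(x)$ jobs, where $T=e^{(p+1)L}-1$. By \eqref{e:y}, $\tau(x)(\E u^r-\E v)=o(w(x))$.

Suppose $p<1$. List the jobs of the block in order of arrival, and change time so that they are $1/\tau(x)$ apart. We have $\tau(x)\bF(x)\to\theta:=2p^2/((1-p)(1+p)^2)$. The interarrival times fluctuate by only $O_P(\sqrt{\tau(x)})=o_P(x)$. So the truncated net input, divided by $x$, converges in $\DD(\RR)$ to the L\'evy process with no Gaussian part, L\'evy measure $\theta(p+1)s^{-p-2}ds$ on $(0,e^L]$, and mean $-\theta\frac{p+1}pe^{-pL}t$. This process is almost surely continuous at $T$. Now $\Xi_m=\min_k(k+\sR_k/x)$, and only $k\le\sR_0/x$ matter. The claim follows from \eqref{e:lip} and $g(x)\to p/(1-p^2)$.

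Suppose $p=1$. By \eqref{e:Phi} and Lemma \ref{l:trunc},
\[
\Xi_m=\frac1x\int_1^\infty\sY_{(s\wedge e^L)x}\frac{ds}{s^2}+O(L),
\]
where $\sY_z$ is the maximum over the block of the walk $S^z$ restarted at $b_{m-1}$. Here $x=o(w(x))$, $x^2\bF(x)=o(V(x))$ and $\tau(x)V(x)=w(x)^2$. Together with the moment condition on $u^r$, these give the Lindeberg condition. So $S^{sx}_{\lfloor\tau(x)t\rfloor}/w(x)$ converges to $B(t)-t/s$. The convergence is joint in finitely many $s$, with the same $B$, because the differences between these walks have variance $O(x^2\bF(x)/V(x))\to0$. Since $\sY_z$ is monotone in $z$ and $g(x)\to\infty$, Riemann sums give
\[
\frac{\Xi_m}{g(x)}\Rightarrow2\int_1^\infty\max_{t\le T}\Big(B(t)-\frac t{s\wedge e^L}\Big)\frac{ds}{s^2},
\]
which proves the claim.

In both cases $\Xi_m$ is stochastically bounded by $Y_{x_m}/x_{m-1}$, so $\|\Xi_m\|_4\le C_Lg(x_m)$. Hence $\Var\Xi_m/g(x_m)^2$ tends to a constant $\beta_L$ that depends only on $p$ and $L$.

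\emph{Step 3: conclusion.} By Step 2, \eqref{e:maxg} and Lyapunov's theorem, $\Sigma^{-1/2}\sum_m(\Xi_m-\E\Xi_m)$ converges to $N(0,\beta_L/L)$, and its variance converges too. By \eqref{e:approx}, its $L^2$ distance from $(q-\E q)/\sqrt\Sigma$ is eventually at most $CL^{-1/2}$. So every limit point of $(\Var q/\Sigma)^{1/2}$ is within $CL^{-1/2}$ of $(\beta_L/L)^{1/2}$. Thus $\beta_L/L$ has a finite limit $\gamma$ as $L\to\infty$, and both assertions follow.
\end{proof}

\begin{lemma}\label{l:const}
$\gamma=\gamma_p$.
\end{lemma}

\begin{proof}
By Lemma \ref{l:clt} we may take $\bF(x)=x^{-p-1}$ for $x\ge1$, with Poisson arrivals of rate $\lambda$. Then $q=q(y)$ also has the time stationary law. Its generating function is due to Schassberger \cite{Sch90}; we derive the form that we need.

Let $\nu$ be $\lambda$ times the law of $v$, restricted to $(0,y]$. For $0<x<y$ put
\[
\bn=\bn(x)=\nu(x,y],\qquad \psi_x(\phi)=\phi-\int_{(0,x]}(1-e^{-\phi s})\nu(ds),\qquad D_x(\phi)=1-\int_0^xe^{-\phi s}\bn(s)\,ds .
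\]
Fix $z\in(0,1)$, and let $\phi=\phi_x(z)>0$ solve $\psi_x(\phi)=(1-z)\bn$. Then $e^{-\phi x}-z=\phi D_x(\phi)/\bn$. Let $G(x)=\E[z^q;\sW_x=0]$. Let $K(x)$ be the stationary intensity of $x$-crossings, each weighted by $z$ raised to the number of other jobs present.

Consider the stationary process $f=z^{\mathsf N_x}e^{-\phi\sW_x}$, whose mean rate of change is zero. Service contributes $\phi\E[f;\sW_x>0]$. Arrivals contribute $-\phi\E f$, by the choice of $\phi$. Crossings contribute $(e^{-\phi x}-z)K(x)$. Hence $K(x)=\bn G(x)/D_x(\phi)$.

The smallest job shrinks at unit speed, so $G(x)-G(x')=\int_x^{x'}zK(s)\,ds$ for $x<x'$. Since $G(0)=\E z^q$ and $G(y)=\PP(q=0)$, we conclude that
\[
\log\E z^q=\log\PP(q=0)+\int_0^y\frac{z\bn(x)}{D_x(\phi_x(z))}\,dx .
\]

Put $d_0=D_x(0)$, $d_1=\psi_x'(0)=d_0+x\bn$, and $M_k=\int_0^xs^k\bn(s)\,ds$. Both $d_0$ and $d_1$ are at least $\lambda\mu(y)>0$. So the integrand is analytic near $z=1$, uniformly in $x$. We have
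\[
\psi_x(\phi)=d_1\phi+(M_1-\tfrac12x^2\bn)\phi^2+\cdots,\qquad D_x(\phi)=d_0+M_1\phi-\tfrac12M_2\phi^2+\cdots .
\]
It follows that $D_x(\phi_x(1+\omega))/d_0=1-a_1\omega-a_2\omega^2+O(\omega^3)$, where
\[
a_1=\frac{M_1}{xd_1}\frac{x\bn}{d_0},\qquad
a_2=a_1\Big(\frac{M_1}{xd_1}-\frac{x\bn}{2d_1}\Big)\frac{x\bn}{d_1}+\frac12\frac{M_2}{x^2d_1}\frac{x\bn}{d_0}\frac{x\bn}{d_1}.
\]
Adding the first two derivatives of $\log\E z^q$ at $z=1$ gives
\begin{equation}\label{e:varq}
\Var q=\int_0^y\frac{\bn}{d_0}\big(1+3a_1+2a_1^2+2a_2\big)\,dx .
\end{equation}

For $1\le x\le y$,
\[
\bn=\lambda(x^{-p-1}-y^{-p-1}),\quad d_0=\lambda\Big(\frac{x^{-p}}p+xy^{-p-1}\Big),\quad d_1=\lambda\mu(x),\quad M_1=\frac\lambda2\big(H(x)-x^2\bF(y)\big).
\]
So the integrand in \eqref{e:varq} is bounded on $[0,x_*]$ and is $O(g(x)^2/x)$ on $[x_*,y]$. As $x\to\infty$ with $x/y\to0$,
\[
\frac{x\bn}{d_0}\to p,\qquad\frac{x\bn}{d_1}\to\frac p{p+1},\qquad\frac{M_1}{xd_1}\sim g(x),\qquad\frac{M_2}{x^2d_1}\to\frac p{(2-p)(p+1)} .
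\]
Using $1/g(x)\to(1-p^2)/p$, we find that $a_1\sim pg$ and $2a_2\sim p^2g^2+p^3/((2-p)(p+1)^2)$. In this range the integrand is therefore asymptotic to
\[
\frac px\Big(1+3pg+3p^2g^2+\frac{p^3}{(2-p)(p+1)^2}\Big)\sim\gamma_p\frac{g(x)^2}x .
\]
For each fixed $k$, the ranges $x\le k$ and $x\ge y/k$ contribute $o(\Sigma)$, by \eqref{e:maxg}. Hence $\Var q\sim\gamma_p\Sigma$.
\end{proof}

\subsection{Proofs of Theorems \ref{t:clt} and \ref{t:ss}}\label{s:pf34}

\begin{proof}[Proof of Theorem \ref{t:clt}]
Let $g^*_r=\sup_{1\le x\le c^r}g(x)$. By \eqref{e:maxg}, $g^*_r=o(s_r)$, and $s_r^2\le Cg_r^*m_r=o(m_r^2)$. Choose $\delta_r\to0$ so slowly that $y=\delta_rc^r\to\infty$ and $g^*_r/\delta_r=o(s_r)$. By \eqref{e:top}, condition \eqref{e:y} holds. The integrals of $g_r/x$ and $g^2/x$ over $[y,c^r]$ are $o(s_r)$ and $o(s_r^2)$ respectively. So Lemmas \ref{l:mean}, \ref{l:clt} and \ref{l:const} give
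\begin{equation}\label{e:qclt}
(q(y)-m_r)/s_r\Rightarrow N_1 .
\end{equation}
The workload is $O_P(r)$ uniformly on $[0,n_rt_k]$. So the number of jobs larger than $y$ is $O_P(r/y)=O_P(g_r^*/\delta_r)=o_P(s_r)$. By Lemma \ref{l:trunc}, we may replace $Q^r$ by the length of the $y$-truncated queue.

\emph{Reversal of the input.} Put $t_0=0$, and fix $b=\lfloor\eta n_r\rfloor$ with $0<\eta<\lambda\min_i(t_i-t_{i-1})$. Pair the size of each job with the interarrival time that follows it. Let $\alpha$ be the index of the first arrival after $n_rt_{i-1}$. Let $\mathcal G_i$ record the arrival time of job $\alpha$ and all earlier input. The pairs with index at least $\alpha$ are i.i.d.\ and independent of $\mathcal G_i$.

Put $K=E^r(n_rt_i)-\alpha$. Given $\mathcal G_i$, the event $\{K=j\}$ is invariant under permutations of the first $j$ of these pairs. So reversing the order of the first $K$ pairs does not change their conditional law. Also $\PP(K\ge b)\to1$. Consider the $b$ pairs that precede job $E^r(n_rt_i)$, listed backwards. This list is $\mathcal G_{i+1}$-measurable, and its joint law with $\mathcal G_i$ is within $o(1)$, in total variation, of that of an i.i.d.\ list independent of $\mathcal G_i$. Hence the $k$ lists are jointly within $o(1)$ of independent copies of $(v_j,u_j)_{j\le b}$.

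The variable $S^y_b$ has mean at most $-b\mu(y)/2$ and variance $O(r^2)$, and $b\mu(y)/r\to\infty$. Since the workload is $O_P(r)$, the $y$-truncated queue empties during each of these $k$ stretches, with probability tending to one. So does every $x$-truncated queue with $x\le y$. Moreover $\PP(\Theta_y>b)\to0$, because $\tau(y)=o(n_r)$. Thus, up to $o(1)$ in total variation, the lengths of the $x$-truncated queue found by the jobs $E^r(n_rt_i)$, $i\le k$, are independent copies of $q(x)$.

\emph{From arrival times to fixed times.} By Lorden's inequality \cite{Lor}, the expected number of arrivals in a unit interval is at most $1+\lambda^r+(\lambda^r)^2\E(u^r)^2\le C$. So the time elapsed at $n_rt_i$ since the last arrival exceeds $z$ with probability at most $C\sum_{l\ge\lfloor z\rfloor}\PP(u^r>l)+o(1)$. This time is therefore tight. If it is at most $z$, where $z\ge x_*$, then only jobs of size at most $z$ can have left since that arrival. By Lemma \ref{l:trunc} and the previous paragraph, their number is bounded by two plus a copy of $q(z)\le\Theta_z$, outside an event of probability $o(1)$. So the length of the $y$-truncated queue at $n_rt_i$ differs by $O_P(1)$ from the length found by the last arrival. The theorem now follows from \eqref{e:qclt}.
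\end{proof}

\begin{proof}[Proof of Theorem \ref{t:ss}]
Here $\Delta:=\E u^r-\E v$ is positive and $\Delta\asymp r/n_r$. Let $S_j=\sum_{i\le j}(v_i-u_i)$. Truncation at a level $x\ge x_*$ and Doob's inequality give
\[
\E\max_{j\le N}|S_j+j\Delta|\le C\sqrt{NV(x)}+2N\mu(x).
\]
Take $N=\lceil2^kn_r\rceil$ and $x=2^{k/2}c^r$. By \eqref{e:top} and Potter's bounds, the right side is at most $Cr2^{(1-\eta)k}$, where $\eta=(p\wedge1)/4$. Markov's inequality and summation over dyadic ranges give
\[
\PP\big(S_j>-j\Delta/2\text{ for some }j>2^kn_r\big)\le C2^{-\eta k}.
\]

Apply this to the stationary input, read backwards from the last arrival before time $0$. The size of that last job is $O_P(1)=o_P(r)$. So, with probability at least $1-CT^{-\eta}-o(1)$, the work arriving in $[-s,0]$ is less than $s$ for every $s\ge n_rT$. On this event none of the workloads $\sW^A(0)$ depends on the input before time $-n_rT$. By Lemma \ref{l:var}, the stationary state at time $0$ then equals that of the queue started empty at time $-n_rT$.

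The arrival process of the latter queue has a delay with mean $\lambda^r\E(u^r)^2/2$, so the delays are tight and Theorems \ref{t:BM}--\ref{t:clt} apply. Part (ii) follows on letting $r\to\infty$ and then $T\to\infty$. For (i), the limit processes are almost surely continuous at $T$. So the Prohorov distance between the stationary law of the $r$-th system and the law of the limit process at time $T$ has limit superior at most $CT^{-\eta}$ as $r\to\infty$. Both families of laws are therefore Cauchy, and they have the same limit.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BBP} S. Banerjee, A. Budhiraja and A. L. Puha (2022). Heavy traffic scaling limits for shortest remaining processing time queues with heavy tailed processing time distributions. \emph{Ann. Appl. Probab.} \textbf{32}, 2587--2651. arXiv:2003.03655.
\bibitem{Ber} J. Bertoin (1996). \emph{L\'evy Processes}. Cambridge University Press.
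\bibitem{BGT} N. H. Bingham, C. M. Goldie and J. L. Teugels (1987). \emph{Regular Variation}. Cambridge University Press.
\bibitem{DGP} D. G. Down, H. C. Gromoll and A. L. Puha (2009). Fluid limits for shortest remaining processing time queues. \emph{Math. Oper. Res.} \textbf{34}, 880--911.
\bibitem{GKP} H. C. Gromoll, \L. Kruk and A. L. Puha (2011). Diffusion limits for shortest remaining processing time queues. \emph{Stoch. Syst.} \textbf{1}, 1--16.
\bibitem{JP} C. Ji and A. L. Puha (2023). Heavy traffic scaling limits for shortest remaining processing time queues with light tailed processing time distributions. arXiv:2311.02680.
\bibitem{JPP} S. Jin, M. Pena and A. L. Puha (2025). The stationary behavior of reflecting coupled Brownian motions with applications to shortest remaining processing time queues. arXiv:2507.03215.
\bibitem{Kin} J. F. C. Kingman (1962). Some inequalities for the queue GI/G/1. \emph{Biometrika} \textbf{49}, 315--324.
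\bibitem{LWZ} M. Lin, A. Wierman and B. Zwart (2011). Heavy-traffic analysis of mean response time under shortest remaining processing time. \emph{Performance Evaluation} \textbf{68}, 955--966.
\bibitem{Lor} G. Lorden (1970). On excess over the boundary. \emph{Ann. Math. Statist.} \textbf{41}, 520--527.
\bibitem{Moo} J. M. Moore (1968). An $n$ job, one machine sequencing algorithm for minimizing the number of late jobs. \emph{Management Sci.} \textbf{15}, 102--109.
\bibitem{Puh} A. L. Puha (2015). Diffusion limits for shortest remaining processing time queues under nonstandard spatial scaling. \emph{Ann. Appl. Probab.} \textbf{25}, 3381--3404.
\bibitem{Sch90} R. Schassberger (1990). The steady-state appearance of the M/G/1 queue under the discipline of shortest remaining processing time. \emph{Adv. Appl. Probab.} \textbf{22}, 456--479.
\bibitem{Sch68} L. Schrage (1968). A proof of the optimality of the shortest remaining processing time discipline. \emph{Oper. Res.} \textbf{16}, 687--690.
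\bibitem{SM} L. E. Schrage and L. W. Miller (1966). The queue M/G/1 with the shortest remaining processing time discipline. \emph{Oper. Res.} \textbf{14}, 670--684.
\bibitem{SGH} Z. Scully, I. Grosof and M. Harchol-Balter (2020). The Gittins policy is nearly optimal in the M/G/$k$ under extremely general conditions. \emph{Proc. ACM Meas. Anal. Comput. Syst.} \textbf{4}(3).
\bibitem{Smi78} D. R. Smith (1978). A new proof of the optimality of the shortest remaining processing time discipline. \emph{Oper. Res.} \textbf{26}, 197--199.
\bibitem{Whi} W. Whitt (2002). \emph{Stochastic-Process Limits}. Springer.
\end{thebibliography}

\end{document}
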